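\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Convergent and divergent triangular sweeps for collocation
Runge-Kutta methods with any number of stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral deferred corrections and iterated Runge-Kutta methods solve the stage
equations of a collocation method by sweeps, each of which costs as much as one
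step of a diagonally implicit method. For stiff problems one wants an
$L$-convergent sweep, one that converges in the whole left half-plane and is
nilpotent in the stiff limit. The standard candidate, known as the LU trick, has
this property when the number $s$ of stages is small. We prove that it fails for
the Gauss and Radau IIA methods for all large $s$, even on the heat equation:
its spectral radius is $s^{1/2+o(1)}$ throughout a large annulus. We also prove
that an $L$-convergent sweep nevertheless exists for every $s$, with a
convergence factor below $1/2$ on the negative real axis. The construction uses
a basis adapted both to the order of the stages and to the real Schur form of
the Runge-Kutta matrix. The divergence proof uses a representation of the LU
factors by Stieltjes transforms.
\end{abstract}

\section{Introduction}

We study the implementation of implicit Runge-Kutta methods for stiff systems
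\begin{equation}\label{eq:ode}
\dot y=f(y),\qquad y(t)\in\R^d .
\end{equation}
One step of size $\Delta t$ of a method with coefficient matrix
$A\in\R^{s\times s}$ requires the solution of
\begin{equation}\label{eq:stage}
\bY=\one\otimes y_n+\Delta t\,(A\otimes I_d)f[\bY],
\end{equation}
where $\one=(1,\dots,1)^T$, the vector $\bY\in\R^{sd}$ collects the stages
$Y_i$, and $f[\bY]$ collects the $f(Y_i)$. The Gauss and Radau IIA methods
combine arbitrarily high order with $A$-stability \cite{HW96}, but their
matrices are full, so that \eqref{eq:stage} couples all the stages.

A common way to remove this coupling is to choose a real lower triangular matrix
$B$ with positive diagonal, which we call a \emph{sweep matrix}, and to iterate
\begin{equation}\label{eq:sweep}
\bY^{k+1}-\Delta t\,(B\otimes I_d)f[\bY^{k+1}]
=\one\otimes y_n+\Delta t\,((A-B)\otimes I_d)f[\bY^{k}].
\end{equation}
Each sweep consists of $s$ successive real systems of implicit Euler type. This
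is the form of the iterated Runge-Kutta methods of \cite{HS91,HdS97a} and of
spectral deferred corrections \cite{DGR00,HJM06}. For $\dot y=\lambda y$ and
$z=\lambda\Delta t$, a sweep multiplies the error by
\begin{equation}\label{eq:K}
K_B(z)=z(I-zB)^{-1}(A-B),\qquad K_B(\infty)=I-B^{-1}A .
\end{equation}
Let $\rho$ denote the spectral radius. The sweep is \emph{$A$-convergent} if
$\rho(K_B(z))<1$ on $\IC^-=\{\operatorname{Re}z\le0\}$, and
\emph{$L$-convergent} if in addition $K_B(\infty)$ is nilpotent
\cite{HdS97a,BIM15}.

Each of the two requirements is easy to meet alone. The choice $B=\gamma I$ is
$A$-convergent for large $\gamma$, but damps stiff errors poorly. Nilpotency is
obtained by taking $B=L$, where $A=LU$ is the Crout decomposition, with $U$ unit
upper triangular. We call this the \emph{LU sweep}. It was introduced by van der
Houwen and de Swart \cite{HdS97a}, and Hoffmann and de Swart \cite{HodS97}
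proved that $L$ exists and has a positive diagonal. Weiser \cite{W15} proposed
it for spectral deferred corrections, where the original implicit Euler sweep is
observed to converge slowly or to diverge on stiff problems \cite{HJM06,Q16}. It
remains the reference choice in that field \cite{C25,BW26}. The evidence for its
convergence at finite stiff $z$ consists of computations for particular values
of $s$. To our knowledge, two questions have been open since \cite{HdS97a}. Does
the LU sweep converge for every $s$, at least for parabolic problems? Does any
$L$-convergent sweep exist for every $s$?

More is known if one may change the basis of the stage space. Van der Houwen and
de Swart \cite{HdS97b} split the $2\times2$ blocks of a real normal form of $A$,
an approach that goes back to Cooper and Butcher \cite{CB83}. Other transformed
splittings appear in \cite{AB97,BIM15}, and the blended iteration \cite{BM02}
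achieves $L$-convergence with two solves per stage. These schemes act on the
linear systems of a simplified Newton method. They do not give a sweep
\eqref{eq:sweep}, because a change of basis does not commute with a nonlinear
$f$.

We answer both questions. For the Gauss and Radau IIA methods we prove the
following.
\begin{enumerate}
\item For every $s$ there is an $L$-convergent sweep matrix $B$. It satisfies
$\rho(K_B(z))<1/(1+\cos\alpha)$ for $|\arg(-z)|\le\alpha\le\pi/2$, and hence
$\rho(K_B(z))<1/2$ for $z\le0$ (Theorem~\ref{thm:main}). For semilinear
dissipative problems it converges under a step-size restriction that is
independent of the stiffness (Theorem~\ref{thm:semi}).
\item On the negative real axis this is optimal up to a constant factor. For
large $s$, no sweep with a nilpotent stiff limit has a worst-case factor below
$1/25$ there (Proposition~\ref{prop:lower}).
\item For all large $s$, the LU sweep diverges at every complex $z$ with
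$s^6\le|z|<\exp(s^{1/16})$. For any fixed $a>6$, its spectral radius is
$s^{1/2+o(1)}$ on $s^6\le|z|\le s^a$ (Theorem~\ref{thm:LU}).
\end{enumerate}

Section~\ref{sec:pre} collects the known results that we use.
Section~\ref{sec:new} constructs the new sweep, and Section~\ref{sec:conv}
analyses it. The LU sweep is treated in Section~\ref{sec:LU}, with the help of
node estimates from Appendix~\ref{app:nodes}. Section~\ref{sec:ex} compares the
two sweeps for small $s$.

\section{Preliminaries}\label{sec:pre}

The letter $C$ denotes positive absolute constants, which may change from line
to line. We write $a\asymp b$ for $b/C\le a\le Cb$.

\subsection{Collocation methods}

For nodes $0=c_0<c_1<\dots<c_s\le1$, the collocation matrix $A=(a_{ij})$ is
defined by
\begin{equation}\label{eq:colloc}
a_{ij}=\int_0^{c_i}\ell_j(t)\,dt,\qquad
\ell_j(t)=\frac{\omega(t)}{\omega'(c_j)(t-c_j)},\qquad
\omega(t)=\prod_{j=1}^s(t-c_j).
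\end{equation}
If $u$ is a polynomial of degree at most $s$ with $u(0)=0$, then $A$ maps
$(u'(c_j))_j$ to $(u(c_i))_i$. Differentiating the Lagrange basis for the nodes
$c_0,\dots,c_s$ therefore gives the familiar formula
\begin{equation}\label{eq:M}
A^{-1}=\Omega M\Omega^{-1},\qquad \Omega=\diag\bigl(c_i\omega'(c_i)\bigr),
\end{equation}
where
\begin{equation}\label{eq:Mentries}
M_{ij}=\frac1{c_i-c_j}\quad(i\ne j),\qquad
M_{ii}=p_i:=\sum_{0\le l\le s,\ l\ne i}\frac1{c_i-c_l}.
\end{equation}
The off-diagonal part of $M$ is skew-symmetric.

\subsection{Gauss and Radau IIA methods}

In terms of Jacobi polynomials, the Gauss nodes are the zeros of
$P_s^{(0,0)}(2t-1)$ and the Radau IIA nodes are the zeros of
$(t-1)P_{s-1}^{(1,0)}(2t-1)$. The methods have order $q=2s$ and $q=2s-1$
respectively. They are $A$-stable, and their stability functions are the
irreducible Pad\'e approximations of $e^z$ with denominator
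\begin{equation}\label{eq:pade}
\det(I-zA)=\sum_{j=0}^s
\frac{s(s-1)\cdots(s-j+1)}{q(q-1)\cdots(q-j+1)}\,\frac{(-z)^j}{j!},
\end{equation}
see \cite[Sects.~IV.3--IV.5]{HW96}. In particular, all eigenvalues of $A$ have
positive real part. The following estimates are derived in
Appendix~\ref{app:nodes}.

\begin{lemma}\label{lem:nodes}
Let $n_i=\min(i,s+1-i)$. The Gauss and Radau IIA nodes satisfy
\begin{alignat}{2}
|c_i-c_j|&\ge (i-j)^2/(Cs^2),&\qquad&0\le i,j\le s,\label{eq:n1}\\
c_{i+1}-c_i&\asymp n_i/s^2,\quad c_i(1-c_i)\asymp n_i^2/s^2,
 &&1\le i<s,\label{eq:n2}\\
0<p_i&\le Cs^2/n_i^2,&&1\le i\le s.\label{eq:n3}
\end{alignat}
\end{lemma}

\subsection{From the test equation to systems}

Let $\Phi$ be an $s\times s$ matrix of rational functions that are bounded on
$\IC^-$, and let $J\in\R^{d\times d}$ satisfy $v^TJv\le0$ for all $v\in\R^d$.
The matrix-valued von Neumann inequality \cite{N85} states that the block matrix
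$\Phi(J)=(\Phi_{ij}(J))$ satisfies
\begin{equation}\label{eq:vN}
\norm{\Phi(J)}_2\le\sup_{z\in\IC^-}\norm{\Phi(z)}_2 .
\end{equation}
For symmetric $J$, the spectral theorem gives the same bound with the supremum
over real $z\le0$.

\section{A new sweep for implicit Runge-Kutta methods}\label{sec:new}

Here $A$ is any real matrix whose eigenvalues have positive real part. We impose
two conditions on $B$. To be lower triangular, it must preserve the subspaces
\[
E_i=\operatorname{span}(e_i,\dots,e_s),\qquad i=1,\dots,s.
\]
For the spectrum of $K_B(z)$ to be computable, it should also preserve a chain
of real invariant subspaces of $A$ whose dimensions increase by one or two. The
conditions are compatible because any two chains of subspaces have a common
adapted basis. This classical fact is a form of the Bruhat decomposition, and
steps 1--3 of Algorithm~\ref{alg:B} compute such a basis. What remains is a
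choice of $2\times2$ blocks. For these we use the splitting with equal diagonal
entries that is known from the two-stage case \cite{AB97,dS97}.

The \emph{leading index} of a nonzero vector is the position of its first
nonzero entry.

\begin{algorithm}[ht]
\caption{Construction of an $L$-convergent sweep matrix}\label{alg:B}
\textbf{Input:} A matrix $A\in\R^{s\times s}$ whose eigenvalues have positive
real part.

\textbf{Body:}
\begin{enumerate}
\item Compute a real Schur form $T^{-1}AT$. It is block upper triangular, with a
$1\times1$ block for each real eigenvalue and a $2\times2$ block for each pair
of non-real eigenvalues.
\item For $j=2,\dots,s$: while column $j$ of $T$ has the same leading index as
an earlier column, subtract the multiple of that column which cancels the
leading entry.
\item Order the two columns of $T$ that belong to each $2\times2$ block by
increasing leading index. Set $\hat A=T^{-1}AT$.
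\item Define a block diagonal matrix $\hat B$. Its $1\times1$ blocks are those
of $\hat A$. For each $2\times2$ diagonal block $G=(g_{ij})$ of $\hat A$, its
block is
\begin{equation}\label{eq:block}
H=\begin{pmatrix}\gamma&0\\ \beta&\gamma\end{pmatrix},\qquad
\gamma=\sqrt{\det G},\qquad
\beta=g_{21}-\frac{(g_{11}-\gamma)(g_{22}-\gamma)}{g_{12}} .
\end{equation}
\end{enumerate}
\textbf{Output:} $B=T\hat BT^{-1}$.
\end{algorithm}

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg:B} is well defined, and $\hat A$ is block upper triangular.
The output $B$ is a sweep matrix whose diagonal entries are the moduli of the
eigenvalues of $A$.
\end{lemma}

\begin{proof}
Each subtraction in step 2 keeps $T$ invertible and increases the leading index
of column $j$. The step therefore terminates, with distinct leading indices.
Steps 2 and 3 multiply $T$ on the right by an invertible block upper triangular
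matrix. Hence $\hat A$ is block upper triangular, and its diagonal blocks are
similar to those of the Schur form. A $2\times2$ block $G$ has non-real
eigenvalues $\mu,\bar\mu$, so $g_{12}\ne0$ and $\gamma=|\mu|$.

Let $t_j$ be the final columns of $T$, with leading indices $\pi(j)$. Since
$\pi$ is a permutation, $E_i=\operatorname{span}\{t_j:\pi(j)\ge i\}$. For a
$1\times1$ block, $t_j$ is an eigenvector of $B$. For a $2\times2$ block in
positions $j,j+1$, we have
\[
Bt_j=\gamma t_j+\beta t_{j+1},\qquad Bt_{j+1}=\gamma t_{j+1},\qquad
\pi(j+1)>\pi(j).
\]
Thus $BE_i\subset E_i$ for all $i$, and $B$ is lower triangular. Its diagonal
entries are the eigenvalues of $\hat B$.
\end{proof}

\begin{remark}
The matrix $T$ is used only once, to compute $B$. The iteration
\eqref{eq:sweep} acts on the original stages, in their original order and in
real arithmetic.
\end{remark}

\section{Convergence analysis}\label{sec:conv}

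We write $\varphi=\max|\arg\mu|<\pi/2$, where $\mu$ runs over the eigenvalues of
$A$. We shall use the identity
\begin{equation}\label{eq:IK}
I-K_B(z)=(I-zB)^{-1}(I-zA).
\end{equation}

\subsection{The case of the linear test equation}

\begin{theorem}\label{thm:main}
Let $A$ be a real matrix whose eigenvalues have positive real part, and let $B$
be given by Algorithm~\ref{alg:B}. Then $K_B(\infty)$ is nilpotent and
\begin{equation}\label{eq:factor}
\sup_{|\arg(-z)|\le\alpha}\rho(K_B(z))=\frac{1-\cos\varphi}{1+\cos\alpha},
\qquad 0\le\alpha\le\frac\pi2 .
\end{equation}
In particular the sweep is $L$-convergent. Moreover, there is a real invertible
matrix $S$, independent of $z$, such that $S^{-1}K_B(z)S$ is upper triangular
for all $z\in\IC^-$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:alg}, the matrix
$T^{-1}K_B(z)T=z(I-z\hat B)^{-1}(\hat A-\hat B)$ is block upper triangular. Its
$1\times1$ diagonal blocks vanish, and its $2\times2$ diagonal blocks are
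\[
K_G(z)=z(I-zH)^{-1}(G-H).
\]
The value of $\beta$ in \eqref{eq:block} gives $\det(G-H)=0$. A real null vector
of $G-H$ is a null vector of $K_G(z)$ for every $z$. Taking it as the first
basis vector of the block makes $K_G(z)$ upper triangular, with diagonal
$(0,\kappa(z))$. Doing this in every block defines $S$.

Let $\gamma e^{\pm i\psi}$ be the eigenvalues of $G$. The identity
\eqref{eq:IK} for the pair $G,H$ gives
\[
1-\kappa(z)=\frac{\det(I-zG)}{\det(I-zH)}
=\frac{1-2\gamma z\cos\psi+\gamma^2z^2}{(1-\gamma z)^2},
\qquad\text{so}\qquad
\kappa(z)=-\frac{2\gamma z(1-\cos\psi)}{(1-\gamma z)^2}.
\]
Since $\kappa(\infty)=0$ in every block, $K_B(\infty)$ is nilpotent. For
$z=-xe^{i\vartheta}$ with $x>0$,
\[
|1-\gamma z|^2=1+2\gamma x\cos\vartheta+\gamma^2x^2
\ge2\gamma x(1+\cos\vartheta),
\]
with equality at $x=1/\gamma$. Hence
$\max_x|\kappa(-xe^{i\vartheta})|=(1-\cos\psi)/(1+\cos\vartheta)$. Maximising
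over $|\vartheta|\le\alpha$ and over the blocks proves \eqref{eq:factor}. If
there is no $2\times2$ block, both sides of \eqref{eq:factor} are zero.
\end{proof}

The factor on the negative real axis cannot be made to tend to zero with $s$.

\begin{proposition}\label{prop:lower}
Let $A$ be the Gauss or Radau IIA matrix, with $s$ sufficiently large. Every
sweep matrix $B$ with nilpotent $K_B(\infty)$ satisfies
$\rho(K_B(-s/2))\ge1/25$.
\end{proposition}

\begin{proof}
Nilpotency and \eqref{eq:pade} give $\det B=\det A=(q-s)!/q!$. Let
$\gamma=(\det A)^{1/s}$, so that $s\gamma\to e/4$ by Stirling's formula. Put
$x=s/2$. The convexity of $u\mapsto\log(1+xe^u)$ gives
$\det(I+xB)\ge(1+x\gamma)^s$, and \eqref{eq:pade} gives
$0<\det(I+xA)\le e^{sx/q}$. We may assume that $\rho=\rho(K_B(-x))<1$. Then
$|\det(I-K_B(-x))|\ge(1-\rho)^s$, and \eqref{eq:IK} yields
\[
1-\rho\le\frac{e^{x/q}}{1+x\gamma}\longrightarrow
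\frac{e^{1/4}}{1+e/8}=0.958\ldots<\frac{24}{25}.\qedhere
\]
\end{proof}

\subsection{The case of semilinear dissipative problems}

We now consider
\begin{equation}\label{eq:semi}
f(y)=Jy+g(y),\qquad v^TJv\le0\quad\text{for all }v\in\R^d,
\end{equation}
where $g$ has a global Lipschitz constant $L_g$. The matrix $J$ may be
non-normal and arbitrarily large, as for a discretised advection-diffusion
operator. To obtain constants that do not depend on $J$, we shrink the strictly
triangular part of the iteration matrix by a diagonal rescaling of the stage
space. This classical device is used for the same purpose in
\cite[Theorem~4.1]{AVZ26}.

\begin{theorem}\label{thm:semi}
Let $A$ and $B$ be as in Theorem~\ref{thm:main}. Put $\rho_*=1-\cos\varphi$, or
$\rho_*=(1-\cos\varphi)/2$ if $J$ is symmetric. For every
$0<\varepsilon<1-\rho_*$ there are $C_\varepsilon,\eta_\varepsilon>0$, depending
only on $A$, $B$ and $\varepsilon$, with the following property. If
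$\Delta t\,L_g\le\eta_\varepsilon$, then \eqref{eq:stage} with $f$ given by
\eqref{eq:semi} has a unique solution $\bY$, the sweeps \eqref{eq:sweep} are
well defined for every $\bY^0$, and
\[
\norm{\bY^k-\bY}_2\le C_\varepsilon(\rho_*+\varepsilon)^k\norm{\bY^0-\bY}_2 .
\]
\end{theorem}

\begin{proof}
The functions $K_B(z)$ and $(I-zB)^{-1}$ are bounded on $\IC^-$. Replacing the
matrix $S$ of Theorem~\ref{thm:main} by $S\diag(1,\delta,\dots,\delta^{s-1})$
multiplies the $(i,j)$ entry of $S^{-1}K_B(z)S$ by $\delta^{j-i}$. For small
$\delta>0$ we therefore have
\[
\norm{S^{-1}K_B(z)S}_2\le\rho(K_B(z))+\varepsilon/2,\qquad z\in\IC^-.
\]
Equip $\R^{sd}$ with the norm $\norm{\bY}_*=\norm{(S^{-1}\otimes I_d)\bY}_2$.
Its equivalence constants with the Euclidean norm depend only on $S$. By
\eqref{eq:vN} and \eqref{eq:factor},
$\norm{K_B(\Delta tJ)}_*\le\rho_*+\varepsilon/2$. By \eqref{eq:vN} again,
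$R=(I-\Delta t\,B\otimes J)^{-1}$ is bounded independently of $J$, $d$ and
$\Delta t$. The sweep reads
\begin{align*}
\bY^{k+1}={}&K_B(\Delta tJ)\bY^k+R(\one\otimes y_n)\\
&+\Delta t\,R(B\otimes I_d)g[\bY^{k+1}]
+\Delta t\,R((A-B)\otimes I_d)g[\bY^k].
\end{align*}
In the norm $\norm{\cdot}_*$, each of the last two terms has Lipschitz constant
at most $\theta=C'_\varepsilon\Delta t\,L_g$, where $C'_\varepsilon$ depends
only on $A$, $B$ and $\varepsilon$. If $\theta<1$, the contraction principle
determines $\bY^{k+1}$ uniquely, and the map $\bY^k\mapsto\bY^{k+1}$ has
Lipschitz constant at most $(\rho_*+\varepsilon/2+\theta)/(1-\theta)$. For
$\theta\le\varepsilon/4$ this is at most $\rho_*+\varepsilon<1$. The fixed
points of this map are exactly the solutions of \eqref{eq:stage}, which proves
the theorem.
\end{proof}

\section{Why not the LU sweep?}\label{sec:LU}

For $B=L$ the stiff limit $I-U$ is nilpotent, so the sweep converges for fixed
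$s$ once $|z|$ is large enough. The next theorem shows that this regime is
preceded by a wide region of divergence.

\begin{theorem}\label{thm:LU}
There are constants $s_0$ and $C$ with the following property. Let $A=LU$ be the
Crout decomposition of the Gauss or Radau IIA matrix with $s\ge s_0$ stages.
Then
\begin{equation}\label{eq:LUbound}
\frac{\sqrt s}{(\log|z|)^8}\le\rho(K_L(z))\le C\sqrt s
\end{equation}
for all $z\in\IC$ with $s^6\le|z|\le\exp(\sqrt s)$. In particular,
$\rho(K_L(z))>1$ whenever $s^6\le|z|<\exp(s^{1/16})$.
\end{theorem}

\begin{remark}
Consider the heat equation on $(0,1)$ with Dirichlet conditions and the standard
finite difference Laplacian, whose $j$th eigenvalue tends to $-\pi^2j^2$ as
$\Delta x\to0$. For $s\ge2$ and $0<\Delta t\le1$, there is a $j$ with
$s^6<\Delta t\,\pi^2j^2\le4s^6$. Hence, for large $s$ and every such $\Delta t$,
the LU sweep has spectral radius greater than one on all sufficiently fine
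meshes.
\end{remark}

We work in the scaling \eqref{eq:M} and write
\begin{equation}\label{eq:VL}
V=(v_{il})=\Omega^{-1}U\Omega,\qquad N=V-I,\qquad
\Lambda=\Omega^{-1}L^{-1}\Omega=VM .
\end{equation}
The last equality is $L^{-1}=UA^{-1}$. We first show that $N$ and $\Lambda$ have
nonnegative entries, and then determine their size. The theorem will follow by
expanding the trace of a power of $K_L(z)$ at $z=\infty$, where positivity
excludes any cancellation in the leading term.

\subsection{The Crout factors for arbitrary nodes}

The first assertion of the next lemma is due to \cite{HodS97}. We reprove it on
the way to the representation \eqref{eq:stieltjes}.

\begin{lemma}\label{lem:stieltjes}
For any nodes $0<c_1<\dots<c_s\le1$, the Crout decomposition of $A$ exists and
$L$ has a positive diagonal. For each $i$ there is a function $w_i$, positive
almost everywhere on $(0,c_i)$, such that
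\begin{equation}\label{eq:stieltjes}
v_{il}=\int_0^{c_i}\frac{c_l}{c_l-t}\,w_i(t)\,dt,\qquad l\ge i.
\end{equation}
Consequently, with $m_i=\int_0^{c_i}w_i(t)\,dt>0$,
\begin{equation}\label{eq:vbounds}
m_i\le v_{il}\le\min\Bigl(1,\frac{m_i}{c_l-c_i}\Bigr),\qquad l>i.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$, and choose $(\xi_1,\dots,\xi_i)\ne0$ with $\sum_{j\le i}\xi_ja_{jl}=0$
for all $l<i$. Let $\phi$ be the step function with value
$\phi_j=\xi_j+\dots+\xi_i$ on $(c_{j-1},c_j)$, $j\le i$. It is not identically
zero, and by \eqref{eq:colloc},
\begin{equation}\label{eq:row}
\sum_{j\le i}\xi_ja_{jl}=\int_0^{c_i}\phi\,\ell_l\,dt
=-\frac1{\omega'(c_l)}\int_0^{c_i}\frac{\phi(t)\omega(t)}{c_l-t}\,dt .
\end{equation}
The polynomials $\ell_1,\dots,\ell_{i-1}$ span the space of products
$\omega_+Q$ with $\deg Q\le i-2$, where $\omega_+(t)=\prod_{l\ge i}(t-c_l)$.
Thus $\int_0^{c_i}\phi\,\omega_+Q\,dt=0$ for all such $Q$.

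We claim that $\phi_1,\dots,\phi_i$ are nonzero and alternate in sign. This is
clear for $i=1$. If it failed for some $i\ge2$, there would be signs
$\sigma_j=\pm1$ with $\sigma_j\phi_j\ge0$ and at most $i-2$ sign changes. Let
$Q$ be the product of the factors $t-c_j$ over the indices with
$\sigma_j\ne\sigma_{j+1}$. Since $\omega_+$ has no zero in $(0,c_i)$, the
function $\phi\,\omega_+Q$ would have constant sign there without vanishing
identically. This contradiction proves the claim.

It follows that $\phi\omega$ has a constant strict sign on $(0,c_i)$ away from
the nodes. In particular \eqref{eq:row} is nonzero for $l=i$, and we normalise
$\xi$ so that it equals one. Define
\[
w_i=-\frac{\phi\,\omega}{c_i\omega'(c_i)} .
\]
The normalisation reads $\int_0^{c_i}\frac{c_i}{c_i-t}w_i\,dt=1$, so $w_i$ is
positive almost everywhere. On $(c_{i-1},c_i)$ we have $\omega/\omega'(c_i)<0$,
and hence $\xi_i=\phi_i>0$.

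The vectors $\xi$ obtained for $i=1,\dots,s$ are the rows of a lower triangular
matrix with positive diagonal, whose product with $A$ is unit upper triangular.
This matrix is $L^{-1}$, and \eqref{eq:row} is the entry $U_{il}$. Multiplying
it by $c_l\omega'(c_l)/(c_i\omega'(c_i))$ gives \eqref{eq:stieltjes}. Finally,
\eqref{eq:vbounds} follows from $v_{ii}=1$ and
\[
1\le\frac{c_l}{c_l-t}\le\min\Bigl(\frac{c_i}{c_i-t},\frac1{c_l-c_i}\Bigr),
\qquad 0<t<c_i<c_l\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:id}
For any such nodes, $\Lambda_{ij}\ge1$ whenever $j<i$. Moreover,
\begin{align}
\Lambda_{ii}&=p_i+\sum_{l>i}\frac{v_{il}}{c_l-c_i},\label{eq:i1}\\
\frac1{c_{i+1}-c_i}&=p_{i+1}v_{i,i+1}+\sum_{l>i+1}\frac{v_{il}}{c_l-c_{i+1}}
\qquad(i<s),\label{eq:i2}\\
\Lambda_{ii}&=\sum_{l\ge i}p_lv_{il}^2,\label{eq:i3}\\
\frac{\Lambda_{ii}}{c_i}&=\sum_{l\ge i}\frac{p_lv_{il}^2}{c_l}
+\sum_{i\le l<j}\frac{v_{il}v_{ij}}{c_lc_j}.\label{eq:i4}
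\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:VL}, $\Lambda_{ij}=\sum_{l\ge i}v_{il}M_{lj}$. For $j<i$ all terms
are positive, and the first is $1/(c_i-c_j)\ge1$. The case $j=i$ is
\eqref{eq:i1}, and $\Lambda_{i,i+1}=0$ is \eqref{eq:i2}.

Since $\Lambda$ is lower triangular and $V$ is unit upper triangular, any
numbers $\chi_1,\dots,\chi_s$ satisfy
\[
\Lambda_{ii}\chi_i=\sum_j\Lambda_{ij}v_{ij}\chi_j
=\sum_{l\ge i}p_lv_{il}^2\chi_l
+\sum_{i\le l<j}v_{il}v_{ij}\frac{\chi_j-\chi_l}{c_l-c_j}.
\]
The choices $\chi_j=1$ and $\chi_j=1/c_j$ give \eqref{eq:i3} and \eqref{eq:i4}.
\end{proof}

\subsection{The size of the factors for Gauss and Radau IIA nodes}

We use the matrix norm induced by the vector norm $\max_ic_i|x_i|$, namely
\[
\norm{X}_c=\max_i\sum_l|X_{il}|\frac{c_i}{c_l}.
\]

\begin{lemma}\label{lem:size}
For the Gauss and Radau IIA nodes and all sufficiently large $s$,
\begin{gather}
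\norm{N}_c\le C\sqrt s,\qquad \norm{\Lambda}_c\le Cs^{5/2},\label{eq:upper}\\
v_{il}\ge\frac1{C\sqrt s}\qquad\text{for } s/4\le i\le s/2,\ l>i.
\label{eq:lowerv}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Upper bounds.} The last row of $N$ is zero, so let $i<s$. Since
$p_{i+1}>0$, the identity \eqref{eq:i2} bounds the part $l>i+1$ of the sum in
\eqref{eq:i1} by $1/(c_{i+1}-c_i)$. Using also $v_{i,i+1}\le1$ and
Lemma~\ref{lem:nodes}, we obtain
\[
\Lambda_{ii}\le p_i+\frac2{c_{i+1}-c_i}\le\frac{Cs^2}{n_i},
\qquad\text{and so}\qquad c_i(1-c_i)\Lambda_{ii}\le Cs .
\]
Put $x_l=v_{il}c_i/c_l$ for $l\ge i$, so that $x_i=1$ and $0<x_l\le1$. Multiply
\eqref{eq:i4} by $c_i^2$, and use $p_l/c_l\ge p_l$ and \eqref{eq:i3}. This gives
\[
\sum_{i\le l<j}x_lx_j\le c_i(1-c_i)\Lambda_{ii}\le Cs .
\]
With $\sigma=\sum_{l>i}x_l$, twice the left-hand side equals
$2\sigma+\sigma^2-\sum_{l>i}x_l^2\ge\sigma^2$. Hence $\sigma\le C\sqrt s$, which
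is the bound on $\norm N_c$.

Next, $c_i\le c_j+|c_i-c_j|$, together with \eqref{eq:n1} and \eqref{eq:n3},
gives
\[
\norm M_c\le\max_i\Bigl(p_i+\sum_{j\ne i}
\Bigl(\frac1{|c_i-c_j|}+\frac1{c_j}\Bigr)\Bigr)\le Cs^2 .
\]
The bound on $\Lambda=(I+N)M$ follows.

\emph{Lower bound.} Let $s/4\le i\le s/2$. By Lemma~\ref{lem:nodes}, we have
$c_{l+1}-c_l\asymp1/s$ and $p_l\le C$ for $s/4\le l\le3s/4$. In particular, for
$l>i+1$,
\[
\frac{c_l-c_i}{c_l-c_{i+1}}\le1+\frac{c_{i+1}-c_i}{c_{i+2}-c_{i+1}}\le C .
\]
The sum in \eqref{eq:i2} is therefore at most $C$ times the sum in
\eqref{eq:i1}. This gives $s\le C(1+\Lambda_{ii})$, so $\Lambda_{ii}\ge s/C$ for
large $s$. On the other hand, \eqref{eq:i3} and \eqref{eq:vbounds} give
\[
\Lambda_{ii}\le p_i+m_i^2\sum_{l>i}\frac{p_l}{(c_l-c_i)^2}.
\]
For $l\le3s/4$ the summand is at most $Cs^2/(l-i)^2$. For $l>3s/4$ we have
$c_l-c_i\ge1/C$, and $\sum_lp_l\le Cs^2$ by \eqref{eq:n3}. Thus
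$s/C\le\Lambda_{ii}\le C+Cs^2m_i^2$. For large $s$ this implies
$m_i\ge1/(C\sqrt s)$, and \eqref{eq:lowerv} follows from \eqref{eq:vbounds}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LU}}

Throughout, $s$ is large and $s^6\le|z|\le\exp(\sqrt s)$. Put $r=-1/z$. Since
$A-L=L(U-I)$, formula \eqref{eq:K} gives
\[
\Omega^{-1}K_L(z)\Omega=-X,\qquad X=(I+r\Lambda)^{-1}N .
\]
By \eqref{eq:upper}, $|r|\norm\Lambda_c\le Cs^{-7/2}$. The inverse therefore
exists, and $\rho(X)\le2\norm N_c\le C\sqrt s$. This is the upper bound in
\eqref{eq:LUbound}.

For the lower bound, set
\[
\tau=\log|z|\in[6\log s,\sqrt s],\qquad
k=\Bigl\lfloor\frac{\tau}{6\log\tau}\Bigr\rfloor .
\]
For large $s$ we have $1\le\tau/(7\log\tau)\le k\le\sqrt s$, and hence
$k|r|\norm\Lambda_c\le1/2$. Expanding each of the $k$ resolvents in $X^k$ into
its Neumann series gives
\[
X^k=\sum_{j\ge0}(-r)^jX_j .
\]
Here $X_j$ is a sum of $\binom{k+j-1}{j}\le k^j$ products, each with $k$ factors
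$N$ and $j$ factors $\Lambda$. Since $N$ is strictly upper triangular,
$\tr X_0=\tr N^k=0$. Using $|\tr X_j|\le s\norm{X_j}_c$, the bounds
\eqref{eq:upper} and $k^2\le4^k$, we obtain
\begin{equation}\label{eq:rem}
\bigl|\tr X^k+r\tr X_1\bigr|
\le2s\bigl(k|r|\norm\Lambda_c\bigr)^2\norm N_c^k
\le|r|^2s^6\,(C_1\sqrt s)^k
\end{equation}
with an absolute constant $C_1\ge1$.

By cyclicity of the trace,
\[
\tr X_1=k\tr(\Lambda N^k)
=k\sum_{i_0<i_1<\dots<i_k}\Lambda_{i_ki_0}\,v_{i_0i_1}\cdots v_{i_{k-1}i_k}.
\]
All terms are positive, and $\Lambda_{i_ki_0}\ge1$, by
Lemmas~\ref{lem:stieltjes} and \ref{lem:id}. We keep only the terms whose
indices all lie in $[s/4,s/2]$. This interval contains $n\ge s/5\ge k+1$
integers. By \eqref{eq:lowerv} and $\binom n{k+1}\ge(n/(k+1))^{k+1}$,
\begin{equation}\label{eq:mainterm}
\tr X_1\ge k\binom n{k+1}(C\sqrt s)^{-k}
\ge s\Bigl(\frac{\sqrt s}{C_2k}\Bigr)^k
\end{equation}
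with an absolute constant $C_2\ge1$.

For large $s$ we have $2C_1C_2k\le\tau$, and therefore
$(C_1C_2k)^k\le\tau^k/2\le|z|^{1/6}/2$. Since $s^5\le|z|^{5/6}$, the ratio of
the right-hand side of \eqref{eq:rem} to $|r|\tr X_1$ is at most
\[
|r|\,s^5(C_1C_2k)^k\le\tfrac12 .
\]
Consequently
\[
s\,\rho(X)^k\ge|\tr X^k|\ge\frac{|r|}2\tr X_1
\ge\frac s{2|z|}\Bigl(\frac{\sqrt s}{C_2k}\Bigr)^k .
\]
We take $k$th roots and use $2C_2k\le\tau$ and $|z|^{1/k}=e^{\tau/k}\le\tau^7$.
This gives
\[
\rho(K_L(z))=\rho(X)\ge\frac{\sqrt s}{2C_2k}\,|z|^{-1/k}
\ge\frac{\sqrt s}{\tau^8},
\]
which completes the proof.\qed

\section{Examples}\label{sec:ex}

For the Radau IIA methods with two and three stages, Algorithm~\ref{alg:B} gives
\[
B=\begin{pmatrix}1/\sqrt6&0\\ 4-8/\sqrt6&1/\sqrt6\end{pmatrix},\qquad
B\approx\begin{pmatrix}
0.2749&0&0\\ 0.0759&0.2462&0\\ -0.7411&0.3942&0.2462
\end{pmatrix}.
\]
In the second case the real eigenvalue is placed first in the Schur form.

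Table~\ref{tab:cmp} compares the value $1-\cos\varphi$ from \eqref{eq:factor}
with the factors of the LU sweep reported in \cite[Table~2]{BIM15}. The new
sweep has the smaller factor in each of these cases. Its factors coincide with
those reported there for the blended iteration, which needs two solves per
stage, although with a single shift.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Stages $s$&2&3&4&5\\ \hline
LU sweep&0.1837&0.3726&0.5064&0.6103\\
Algorithm~\ref{alg:B}&0.1835&0.3398&0.4416&0.5123\\ \hline
\end{tabular}
\caption{The factor $\sup_{z\in\IC^-}\rho(K_B(z))$ for Radau IIA methods.}
\label{tab:cmp}
\end{table}

\section{Conclusion}

Every Gauss and Radau IIA method admits an $L$-convergent sweep, with a
convergence factor that is bounded away from one, uniformly in $s$, on each
sector $|\arg(-z)|\le\alpha<\pi/2$ (Theorem~\ref{thm:main}). The LU sweep also
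has a nilpotent stiff limit, but for large $s$ it diverges even on the negative
real axis (Theorem~\ref{thm:LU}). For the new sweep, one basis triangularises
the iteration matrix for all $z$ at once. For the LU sweep the triangular
structure holds at $z=\infty$ only, and a polynomially small perturbation of
this limit already has eigenvalues of size $s^{1/2+o(1)}$.

These results concern asymptotic convergence, and they leave three quantitative
questions open. First, the threshold produced by our proof of
Theorem~\ref{thm:LU} is far above the stage numbers used in practice, and we
have not determined the first $s$ for which the LU sweep diverges. Second, we
give no bound in terms of $s$ for the entries of $B$ or for the constants of
Theorem~\ref{thm:semi}, so transient error growth may be large when $s$ is
large. Third, we do not know whether some sweep has a factor bounded away from
one on all of $\IC^-$, uniformly in $s$. The existence for every $s$ of a
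\emph{diagonal} sweep matrix with nilpotent stiff limit \cite{HS91,C25} is a
separate problem, which our construction does not address.

\appendix

\section{Node estimates}\label{app:nodes}

We prove Lemma~\ref{lem:nodes} using the following known result
\cite{Nev79,MT10}. Fix $a,b>-1$, and write the zeros of $P_n^{(a,b)}(2t-1)$ as
$\sin^2(\vartheta_i/2)$, $1\le i\le n$, with
$0=\vartheta_0<\vartheta_1<\dots<\vartheta_n<\vartheta_{n+1}=\pi$. Then
$\vartheta_{i+1}-\vartheta_i\asymp1/n$ for $0\le i\le n$, with constants that
depend only on $a$ and $b$.

We apply this with $(n,a,b)=(s,0,0)$ for Gauss and $(n,a,b)=(s-1,1,0)$ for Radau
IIA, the case $s=1$ being trivial. For both families
$c_i=\sin^2(\vartheta_i/2)$ for $0\le i\le s$. Thus, for $i<j$,
\[
c_j-c_i=\sin\frac{\vartheta_j+\vartheta_i}2\,\sin\frac{\vartheta_j-\vartheta_i}2
\ge\sin^2\frac{\vartheta_j-\vartheta_i}2,
\qquad c_i(1-c_i)=\tfrac14\sin^2\vartheta_i .
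\]
The inequality gives \eqref{eq:n1}. We have $\sin\vartheta_i\asymp n_i/s$ for
$1\le i\le n$, and $\sin((\vartheta_i+\vartheta_{i+1})/2)\asymp n_i/s$ for
$1\le i<s$. This gives \eqref{eq:n2}, and shows that
$c_i(1-c_i)\asymp n_i^2/s^2$ at every node in $(0,1)$.

The polynomial $u(t)=P_n^{(a,b)}(2t-1)$ satisfies
\[
t(1-t)u''+\bigl(b+1-(a+b+2)t\bigr)u'+n(n+a+b+1)u=0 .
\]
At a zero $c_i$ of $u$, this yields
\[
\sum_{1\le l\le n,\ l\ne i}\frac1{c_i-c_l}=\frac{u''(c_i)}{2u'(c_i)}
=\frac{a+1}{2(1-c_i)}-\frac{b+1}{2c_i}.
\]
By \eqref{eq:Mentries}, the Gauss nodes have $p_i=1/(2c_i(1-c_i))$, and the
Radau IIA nodes have $p_i=1/(2c_i)$ for $i<s$. For the last Radau IIA node,
$0<p_s=\sum_{0\le l<s}1/(1-c_l)\le Cs^2$ by \eqref{eq:n1}. This proves
\eqref{eq:n3}.\qed

\end{document}
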